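\documentclass{elsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{trans}{Transformation}
\numberwithin{equation}{section}
\numberwithin{thm}{section}

\newcommand{\Li}{\operatorname{Li}_2}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\begin{frontmatter}

\title{Identities of the Rogers-Ramanujan-Bailey Type for All Parameters, and How Short They Can Be}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sills obtained double sum identities from nineteen cases of his standard multiparameter Bailey pair, and suggested that elegant identities might exist for every triple $(d,e,k)$. We give a multisum for every triple, and show that the associated two-variable series can be written with positive terms and no infinite products exactly when $d\geqq2$ or $e\leqq 2k-1$. Our main result is that, with $K=k+d(e-1)$, every positive multisum for this series has at least $c\log K/\log\log K$ $q$-factorials in its summand. This is optimal up to the factor $\log\log K$. In particular, only finitely many of Sills' Bailey pairs have positive formulas of any given length.
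\end{abstract}

\end{frontmatter}

\section{Introduction}
\subsection{Overview}
The first Rogers-Ramanujan identity is the case $K=2$ of the following theorem of Andrews~\cite{A74}.

\begin{thm}[Andrews]
For $K\geqq1$, let
\begin{equation}\label{RK}
R_K(a,q)=\sum_{n_1\geqq\dots\geqq n_{K-1}\geqq n_K=0}\ \prod_{j=1}^{K-1}\frac{a^{n_j}q^{n_j^2}}{(q;q)_{n_j-n_{j+1}}}.
\end{equation}
Then $R_K(1,q)=(q^K,q^{K+1},q^{2K+1};q^{2K+1})_\infty/(q;q)_\infty$.
\end{thm}
Here $(x;q)_n=\prod_{j=0}^{n-1}(1-xq^j)$ and $(x_1,\dots,x_r;q)_n=\prod_i(x_i;q)_n$. We take $0<a,q<1$, and obtain identities at $a=1$ as limits.

The sum \eqref{RK} lengthens with the modulus, but some large moduli have much shorter identities. Extending work of Bailey~\cite{Ba} and of Verma and Jain~\cite{VJ}, Sills~\cite{S} attached to each triple $(d,e,k)$ of positive integers a \emph{standard multiparameter Bailey pair} (SMPBP). We write $\beta^{(d,e,k)}_n$ for his $\beta^{(d,e,k)}_n(a^e,0,q^e)$, and put
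\begin{equation}\label{F}
F^{(d,e,k)}(a,q)=\sum_{n\geqq0}a^{en}q^{en^2}\beta_n^{(d,e,k)},\qquad K=k+d(e-1).
\end{equation}
Then~\cite{Sq}
\begin{equation}\label{prod}
F^{(d,e,k)}(1,q)=\frac{(q^{dK},q^{d(K+1)},q^{d(2K+1)};q^{d(2K+1)})_\infty}{(q^e;q^e)_\infty}.
\end{equation}
By definition $\beta^{(d,e,k)}_n$ is an alternating sum, so the substance of an identity lies in finding a better form for it. Sills did this for nineteen triples, all with $K\leqq13$; other known cases are tabulated in~\cite{Sq}. Thirteen of his nineteen formulas have visibly positive terms, each built from a few $q$-factorials. He suggested that elegant identities may be available for any triple.

We determine when positivity can be had and, up to a factor $\log\log K$, what it costs. The class of sums is deliberately wide.

\begin{defn}\label{pos}
A \emph{positive multisum of length $N$} is a series
\begin{equation}\label{ms}
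\sum_{\mathbf n\in\Pi\cap\Z^s}\ee^{\ell_0(\mathbf n)}a^{\ell(\mathbf n)}q^{Q(\mathbf n)}
\prod_{i=1}^N\Bigl|\bigl(\gamma_ia^{u_i}q^{A_i(\mathbf n)};q^{b_i}\bigr)_{B_i(\mathbf n)}\Bigr|^{\pm1}.
\end{equation}
Here $s\geqq0$, and $\Pi$ is a rational polyhedron containing a lattice point. The functions $\ell_0,\ell,A_i,B_i$ are real and affine, and $Q$ is a real polynomial of degree at most two. The constants satisfy $|\gamma_i|=1$, $u_i\geqq0$ and $b_i>0$. We require, for some $\delta>0$ and all $\mathbf n\in\Pi\cap\Z^s$,
\[
B_i(\mathbf n)\in\Z_{\geqq0},\quad A_i(\mathbf n)\geqq0,\quad u_i+A_i(\mathbf n)\geqq\delta,\quad Q(\mathbf n)\geqq\delta|\mathbf n|^2-\delta^{-1}.
\]
We also allow $B_i\equiv\infty$, and then call the factor an \emph{infinite product}.

A \emph{positive series} is a finite sum of positive multisums, and its length is the largest of their lengths. A \emph{positive formula for $\beta_n^{(d,e,k)}$} is a positive series whose terms can be grouped to give the individual terms of \eqref{F}.
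\end{defn}

The absolute values matter only for nonreal $\gamma_i$, where they allow conjugate pairs of factors. Nothing restricts the number of summations, the bases, or the sizes of the coefficients. The series \eqref{RK} and Sills' thirteen positive formulas are of this kind.

\begin{thm}\label{A}
For every triple, $\beta_n^{(d,e,k)}$ is given by the multisum \eqref{beta} below. If $k\geqq d+\lfloor de/2\rfloor$, this is a positive formula without infinite products, of length at most $3de+4+5\log_2k$.

Moreover, $F^{(d,e,k)}(a,q)$ equals a positive series without infinite products if and only if $d\geqq2$ or $e\leqq2k-1$.
\end{thm}

Thus the signs in Sills' formulas for $(1,3,1)$, $(1,4,1)$, $(1,4,2)$ and $(1,6,3)$ cannot be avoided in this class, unless infinite products are admitted. Our main theorem admits them.

\begin{thm}\label{B}
Let $N=N(d,e,k)$ be the least length of a positive series equal to $F^{(d,e,k)}(a,q)$. There is an absolute constant $C$ such that, for every triple,
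\[
N\leqq3\log_2(K+1)\qquad\text{and}\qquad K\leqq(N+2)^{C(N+2)}.
\]
Hence, for an absolute $c>0$ and all sufficiently large $K$,
\[
c\,\frac{\log K}{\log\log K}\leqq N(d,e,k)\leqq3\log_2(K+1).
\]
\end{thm}

\begin{cor}\label{C}
For each $N$, only finitely many triples have a positive formula for $\beta_n^{(d,e,k)}$ of length at most $N$. For fixed $d$ and $e$, the least length of such a formula is $(\log k)^{1+o(1)}$ as $k\to\infty$.
\end{cor}

The constructions in this paper combine known tools. They are Andrews' iteration of Bailey's lemma~\cite{A75,A84}, Sills' factorization over roots of unity~\cite{S}, and the changes of base of Bressoud, Ismail and Stanton~\cite{BIS} (see also~\cite{St}). Repeated doubling of the base already gave logarithmically many summations for the moduli $2^j+4$ in~\cite[Corollary~4.4]{BIS}.

The principal new point is the lower bound. The closest limitations known to me concern modular Nahm sums, such as the torsion theorem of~\cite{CGZ} and the degree bound in rank two of~\cite{HB}. I know of no earlier lower bound for sums as general as \eqref{ms}.

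In \S\ref{smpbp} we evaluate the SMPBP. In \S\ref{cons} we prove Theorem~\ref{A} and the upper bound, and give examples. The lower bound occupies \S\ref{lower}, and \S\ref{conc} says what remains open.

\subsection{Background}
Sequences $(\alpha_n,\beta_n)$ form a \emph{Bailey pair relative to $(a,q)$} if
\[
\beta_n=\sum_{r=0}^n\frac{\alpha_r}{(q;q)_{n-r}(aq;q)_{n+r}}\qquad(n\geqq0).
\]
We use Bailey's lemma~\cite{Ba,A84} with $\rho_1=1/B$ and $\rho_2=1/C$. Put
\[
\mu_B(r)=\frac{(Bq^{1-r};q)_r}{(aBq;q)_r},\qquad
T_{B,C}(i,j)=\frac{a^jq^{j^2}(Bq^{1-j},Cq^{1-j};q)_j\,(aBCq;q)_{i-j}}{(aBq,aCq;q)_i\,(q;q)_{i-j}}.
\]

\begin{thm}[Bailey's Lemma]
If $(\alpha,\beta)$ is a Bailey pair relative to $(a,q)$, then so is
\begin{equation}\label{BL}
\alpha'_r=a^rq^{r^2}\mu_B(r)\mu_C(r)\alpha_r,\qquad \beta'_i=\sum_{j=0}^iT_{B,C}(i,j)\beta_j.
\end{equation}
\end{thm}
Taking $B=C=0$ and $i\to\infty$ gives, for the pairs used here,
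\begin{equation}\label{WBL}
(aq;q)_\infty\sum_{n\geqq0}a^nq^{n^2}\beta_n=\sum_{r\geqq0}a^rq^{r^2}\alpha_r.
\end{equation}
For $m\in\Z$, let
\[
\alpha_r^{[m]}(a,q)=(-1)^ra^{mr}q^{mr^2+r(r-1)/2}\,\frac{(1-aq^{2r})(a;q)_r}{(1-a)(q;q)_r},
\]
and let $\beta^{[m]}_n(a,q)$ be its Bailey partner relative to $(a,q)$. For $m=0$ this is the unit pair, with $\beta_n^{[0]}=\delta_{n,0}$. Iterating \eqref{BL} with $B=C=0$ and using \eqref{WBL}, one obtains~\cite{A84}
\begin{equation}\label{Theta}
\Theta_K(a,q):=\sum_{r\geqq0}\alpha_r^{[K]}(a,q)=(aq;q)_\infty R_K(a,q).
\end{equation}

\section{The Standard Multiparameter Bailey Pair for Every Triple}\label{smpbp}
Put $P=q^d$. The SMPBP is the Bailey pair relative to $(a^e,q^e)$ with $\alpha_{dr}=\alpha^{[k-d]}_r(a,P)$, and $\alpha_n=0$ for $d\nmid n$. Thus
\begin{equation}\label{def}
\beta_n^{(d,e,k)}=\sum_{r=0}^{\lfloor n/d\rfloor}\frac{\alpha_r^{[k-d]}(a,P)}{(q^e;q^e)_{n-dr}(a^eq^e;q^e)_{n+dr}}.
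\end{equation}
By \eqref{WBL} and \eqref{Theta},
\begin{equation}\label{FR}
F^{(d,e,k)}(a,q)=\frac{\Theta_K(a,P)}{(a^eq^e;q^e)_\infty}=\frac{(aP;P)_\infty}{(a^eq^e;q^e)_\infty}R_K(a,P).
\end{equation}

\subsection{The auxiliary pairs}
We need two results of Bressoud, Ismail and Stanton.

\begin{trans}[{\cite[Theorem 2.2, $B\to\infty$]{BIS}}]\label{up}
If $(\alpha,\beta)$ is a Bailey pair relative to $(a,q)$, then a Bailey pair relative to $(a^2,q^2)$ is
\[
\alpha'_r=a^rq^{r^2}\alpha_r,\qquad
\beta_n'=\frac1{(-aq;q)_{2n}}\sum_{j=0}^n\frac{a^jq^{j^2}\beta_j}{(q^2;q^2)_{n-j}}.
\]
\end{trans}

\begin{trans}[{\cite[(D1)]{BIS}}]\label{down}
If $(\alpha,\beta)$ is a Bailey pair relative to $(a^2,q^2)$, then a Bailey pair relative to $(a,q)$ is
\[
\alpha'_r=\alpha_r,\qquad
\beta_n'=\sum_{j=0}^n\frac{(-aq;q)_{2j}\,q^{n-j}\beta_j}{(q^2;q^2)_{n-j}}.
\]
\end{trans}

For $m\geqq0$, write $m+1=2^J+\sum_{j<J}\epsilon_j2^j$ with $\epsilon_j\in\{0,1\}$. Start with the unit pair. For $j=0,\dots,J-1$ in turn, the current pair is relative to $(a^{2^j},q^{2^j})$. Apply \eqref{BL} with $B=C=0$ if $\epsilon_j=1$, and then apply Transformation~\ref{up}.

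Stage $j$ multiplies $\alpha_r$ by $(a^rq^{r^2})^{(1+\epsilon_j)2^j}$. We therefore reach a pair
\begin{equation}\label{ladder}
\bigl(\alpha_r^{[m]}(a,q),\,\beta^*_n\bigr)\quad\text{relative to }(a^{2^J},q^{2^J}),
\end{equation}
where $\beta_n^*$ is a nested sum of positive terms with at most $3J$ $q$-factorials. Now $J$ applications of Transformation~\ref{down} express $\beta_n^{[m]}(a,q)$ as a nested sum of positive terms with at most $5J\leqq5\log_2(m+1)$ $q$-factorials. In both sums all indices lie between $0$ and $n$, and the exponent of $q$ is nonnegative.

Negative $m$ are covered by
\[
\beta^{[-m]}_n(a,q)=a^{-n}q^{-n^2-n}\beta_n^{[m]}(1/a,1/q).
\]
This follows from the definition of a Bailey pair and the identity $a^rq^{r^2}\alpha_r^{[m]}(1/a,1/q)=\alpha_r^{[-m]}(a,q)$.

\subsection{The general formula}
Fix $n$, and put
\[
n_0=\lfloor n/d\rfloor,\qquad \nu=\lfloor de/2\rfloor,\qquad m=k-d-\nu.
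\]
The set $\mathcal B=\{\zeta q^{n-i}:\zeta^e=1,\ 0\leqq i<d\}$ has $de$ elements, one of which is $P^{n_0}$. Remove this element, and adjoin $0$ if $de$ is even. Arrange the resulting $2\nu$ numbers in pairs $(B_l,C_l)$, matching each nonreal number with its conjugate.

\begin{prop}
With $T$ taken relative to $(a,P)$,
\begin{equation}\label{beta}
\beta_n^{(d,e,k)}=\frac{(P,aP;P)_{n_0}}{(q^e,a^eq^e;q^e)_n}
\sum_{n_0\geqq n_1\geqq\dots\geqq n_\nu\geqq0}\beta^{[m]}_{n_\nu}(a,P)\prod_{l=1}^\nu T_{B_l,C_l}(n_{l-1},n_l).
\end{equation}
\end{prop}

\begin{pf}
Take $\mu$ relative to $(a,P)$. Since $\prod_{\zeta^e=1}(1-\zeta x)=1-x^e$, for $0\leqq r\leqq n_0$ we have
\begin{gather*}
\prod_{B\in\mathcal B}\mu_B(r)=\frac{(q^e,a^eq^e;q^e)_n}{(q^e;q^e)_{n-dr}(a^eq^e;q^e)_{n+dr}},\\
\mu_{P^{n_0}}(r)=\frac{(P,aP;P)_{n_0}}{(P;P)_{n_0-r}(aP;P)_{n_0+r}}.
\end{gather*}
Also $\mu_0=1$. So \eqref{def} says that $\beta_n^{(d,e,k)}$ is the prefactor in \eqref{beta} times the $n_0$th term of the Bailey partner, relative to $(a,P)$, of
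\[
\alpha_r^{[m]}(a,P)\prod_{l=1}^\nu a^rP^{r^2}\mu_{B_l}(r)\mu_{C_l}(r).
\]
Apply \eqref{BL} $\nu$ times. \qed
\end{pf}

\section{Consequences of the Formula}\label{cons}
\subsection{Positivity}
\begin{pf*}{Proof of Theorem~\ref{A}.}
Suppose $m\geqq0$, and insert \eqref{beta} in \eqref{F}. Treat separately the terms $n<d$, for which $n_0=0$, and each residue class of $n\geqq d$ modulo $d$.

For $n\geqq d$ and $j\leqq n_0$, the nonzero numbers among $B_lP^{1-j}$, $C_lP^{1-j}$, $B_lP$, $C_lP$ and $B_lC_lP$ are roots of unity times positive integral powers of $q$. So real factors are positive, and the other factors occur in conjugate pairs. All indices are at most $n$, and the exponent of $q$ is at least $en^2$. Definition~\ref{pos} is therefore satisfied, with length at most $4+6\nu+5\log_2(m+1)$. Since $m+1\leqq k$, the first assertion follows.

If $d=1$, the condition $m\geqq0$ is precisely $e\leqq2k-1$. If $d\geqq2$, put $k'=k+(d-1)(e-1)$. Then $k'\geqq e$, and \eqref{FR} gives
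\[
F^{(d,e,k)}(a,q)=F^{(1,e,k')}(a,q^d)\prod_{j=1}^{d-1}\frac1{(a^eq^{ej};q^{de})_\infty}.
\]
The first factor has just been treated. Each of the others is a positive multisum without infinite products, by Cauchy's identity
\[
\frac1{(z;p)_\infty}=\sum_{n\geqq0}\frac{z^np^{n^2-n}}{(p,z;p)_n}.
\]

Finally let $d=1$ and $e>2k-1$, so that $2K+1<3e$. By \eqref{FR} and the triple product identity,
\[
F^{(1,e,k)}(q,q)=\frac{(q,q^{2K},q^{2K+1};q^{2K+1})_\infty}{(1-q)(q^{2e};q^e)_\infty}.
\]
With $q=\ee^{-t}$ and $t\to0^+$, it follows (see \eqref{est} below) that
\[
t\log F^{(1,e,k)}(q,q)\longrightarrow\frac{\pi^2}6\Bigl(\frac1e-\frac3{2K+1}\Bigr)<0.
\]
But at $a=q$, any single term of \eqref{ms} without infinite products is bounded below by a power of $t$. A positive series containing that term cannot be exponentially small. \qed
\end{pf*}

\subsection{Short positive series}
\begin{pf*}{Proof of the upper bound in Theorem~\ref{B}.}
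Write $K+1=2^{J+1}+\sum_{j\leqq J}\epsilon_j2^j$, and put $E=2^J$. Take the pair \eqref{ladder} with $m+1=E+\sum_{j<J}\epsilon_j2^j$. If $\epsilon_J=1$, apply \eqref{BL} once more with $B=C=0$. The result is a pair $(\alpha^{[K-E]},\beta^{**})$ relative to $(a^E,q^E)$, so \eqref{WBL} gives
\[
\Theta_K(a,q)=(a^Eq^E;q^E)_\infty\sum_{n\geqq0}a^{En}q^{En^2}\beta_n^{**}.
\]
This is a positive multisum of length at most $3J+2$. By \eqref{FR},
\[
N(d,e,k)\leqq3J+3\leqq3\log_2(K+1). \qed
\]
\end{pf*}

\subsection{Two examples}
Sills' identity for $(1,4,3)$ has nonreal terms. Taking the pairs $(-q^n,0)$ and $(\ii q^n,-\ii q^n)$ in \eqref{beta} gives instead a double sum of positive terms:
\begin{multline*}
\sum_{n\geqq r\geqq0}\frac{q^{4n^2+r^2}(q;q)_n^2\,(-q^{n-r+1},q^{2n+1};q)_r}
{(q^4;q^4)_n^2\,(-q^{n+1};q)_n(q;q)_{n-r}(q;q)_r(-q^{2n+2};q^2)_r}\\
=\frac{(q^6,q^7,q^{13};q^{13})_\infty}{(q^4;q^4)_\infty}.
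\end{multline*}
When $K=2^{J+1}-1$, the preceding proof gives
\begin{multline*}
\sum_{n_J\geqq\dots\geqq n_1\geqq n_0=0}\ \prod_{j=1}^J
\frac{q^{2^jn_j^2}}{(q^{2^j};q^{2^j})_{n_j-n_{j-1}}(-q^{2^{j-1}};q^{2^{j-1}})_{2n_j}}\\
=\frac{(q^K,q^{K+1},q^{2K+1};q^{2K+1})_\infty}{(q^{2^J};q^{2^J})_\infty}.
\end{multline*}
The case $J=1$ is a Rogers-Selberg identity, and $J=2$ is Sills' identity for $(1,4,4)$. Theorem~\ref{B} shows that no positive series for the corresponding $F^{(1,2^J,2^J)}(a,q)$ has length below a constant times $J/\log J$, for large $J$.

\section{A Lower Bound for the Length}\label{lower}
As $q\to1$, the growth of a positive series is governed by a \emph{real} saddle point. The growth of $R_K$ involves a triangle in which one angle is $K$ times another. We show that a small real system cannot produce this relation between angles.

The nondefinability of the sine in the real exponential field~\cite{Bi} suggests such an obstruction. The final step below adapts Ax's method of dependent logarithmic forms~\cite{Ax}. The use of B\'ezout's theorem on spaces of derivatives follows an idea of~\cite{HP,Bin}.

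We use the following standard facts.
\begin{itemize}
\item[(O)] The real field with $\exp$ and the restricted analytic functions is o-minimal and has analytic cell decomposition~\cite{DM}. So definable sets split into finitely many analytic cells, on which given definable functions are analytic. Definable families of nonempty sets have definable selections~\cite{vdD}.
\item[(B)] An irreducible component of an affine linear section of a complex affine variety $X$ has degree at most $\deg X$. So does the closure of a linear projection of $X$. If a rational map on $\mathbb C^n$ has a common denominator, and this and the numerators have degree at most $\delta$, then the closure of its image has degree at most $\delta^n$. These are forms of B\'ezout's inequality~\cite{He}.
\end{itemize}
For $|\gamma|=1$, the function $\RE\Li(\gamma x)$ on $[0,1]$ is definable. For $\gamma\ne1$ it is analytic near $[0,1]$, and for $\gamma=1$ one uses $\Li(x)+\Li(1-x)=\pi^2/6-\log x\log(1-x)$. To \emph{shrink} an interval means to pass to a nonempty open subinterval.

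\subsection{Growth rates}
For $h>0$ and a positive series $S$, put
\[
W_S(h)=\lim_{t\to0^+}t\log S(\ee^{-h},\ee^{-t}).
\]

\begin{defn}
A \emph{model of size $M$} for a function $W$ on an open interval $I$ consists of an analytic arc $v:I\to\R^s$, an open neighborhood $\Omega\subset\R^s\times I$ of its graph, and a function
\begin{equation}\label{Phi}
\Phi(v,h)=G(v,h)+\sum_{i=1}^Mc_i\RE\Li\bigl(\gamma_i\ee^{\Lambda_i(v,h)}\bigr).
\end{equation}
Here $G$ is a real polynomial of degree at most two, $c_i\in\R$, $|\gamma_i|=1$, and each $\Lambda_i$ is real, affine and negative on $\Omega$. We require $\Phi(v,h)\leqq W(h)$ on $\Omega$, with equality on the graph.
\end{defn}

\begin{lem}\label{model}
If $S$ is a positive series of length $N$, then $W_S$ exists. Every open interval in $(0,\infty)$ can be shrunk so that $W_S$ has a model of size at most $2N$ on it.
\end{lem}

\begin{pf}
For $|z|<1$ we have
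\[
-\log(z;\ee^{-bt})_\infty=\sum_{j\geqq1}\frac{z^j}{j(1-\ee^{-jbt})}.
\]
Since $0\leqq(1-\ee^{-x})^{-1}-x^{-1}\leqq1$ for $x>0$, it follows that
\begin{equation}\label{est}
\bigl|t\log|(z;\ee^{-bt})_\infty|+b^{-1}\RE\Li(z)\bigr|\leqq-t\log(1-|z|).
\end{equation}
In \eqref{ms}, write each finite $q$-factorial as a quotient of two infinite ones. For $t\leqq h$, every argument has modulus at most $\ee^{-\delta t}$. The error in \eqref{est} is thus $O(t\log(1/t))$, uniformly in $\mathbf n$.

The dilogarithm is bounded and continuous on the closed unit disc. Hence $t$ times the logarithm of the summand is $\Phi(t\mathbf n,h)+o(1)$, uniformly for bounded $t\mathbf n$. Here $\Phi$ has the form \eqref{Phi} with $M\leqq2N$, and each $\Lambda_i$ is $-u h-\bar A(v)$ with $u\geqq0$ and $\bar A$ linear.

By the condition on $Q$, for large $\rho$ the terms with $|t\mathbf n|>\rho$ contribute at most $\exp(-\delta\rho^2/4t)$ when $t$ is small. The number of other terms is polynomial in $1/t$. The limits of the points $t\mathbf n$ are exactly the points of the recession cone $\mathcal C$ of $\Pi$, because $\Pi$ is rational. So the growth rate of \eqref{ms} is $\max_{v\in\mathcal C}\Phi(v,h)$. For a finite sum of multisums, take the largest of these maxima.

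Select a maximizer definably. After shrinking the interval, it belongs to a fixed multisum, is analytic in $h$, and lies in the relative interior of a fixed face of $\mathcal C$. Each $\bar A$ is nonnegative on $\mathcal C$. Hence each $\Lambda_i$ is either negative throughout this relative interior or identically zero on it. Absorb the terms of the second kind into $G$, and take coordinates on the span of the face. \qed
\end{pf}

The next calculation is a version, with the parameter $a$, of the saddle point computation of Richmond and Szekeres~\cite{RS}.

\begin{lem}\label{tri}
Let $W(h)=W_{R_K}(h)-Kh^2/4$. For $0<h<2\log(1+1/K)$ there is a nonconstant analytic function $\theta(h)\in(0,\pi/(2K+1))$ such that
\begin{equation}\label{angles}
\ee^{-h/2}=\frac{\sin K\theta}{\sin(K+1)\theta},\qquad
\ee^{W'(h)}=\frac{\sin\theta}{\sin(K+1)\theta}.
\end{equation}
\end{lem}

\begin{pf}
Write $s_j=\sin j\theta$. Since $x\cot x$ decreases on $(0,\pi)$, the ratio $s_K/s_{K+1}$ has positive derivative on $(0,\pi/(2K+1))$. It runs from $K/(K+1)$ to $1$, so the first equation defines $\theta(h)$.

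By the preceding proof, $W_{R_K}(h)$ is the maximum of the concave function
\[
\sum_{j=1}^{K-1}\Bigl(\frac{\pi^2}6-v_j^2-hv_j-\Li(\ee^{v_{j+1}-v_j})\Bigr)
\]
on $v_1\geqq\dots\geqq v_K=0$. Put $\xi_j=\ee^{-v_j}$ and $\xi_0=0$. The equations for a critical point are
\[
\ee^{-h}\xi_j(\xi_j-\xi_{j-1})=\frac{\xi_{j+1}-\xi_j}{\xi_{j+1}}\qquad(1\leqq j<K).
\]
Take $\xi_j=\ee^{h/2}s_j/s_{j+1}$. Then $\xi_0=0$, $\xi_K=1$ and
\[
\xi_j-\xi_{j-1}=\frac{\ee^{h/2}s_1^2}{s_js_{j+1}}>0.
\]
Both sides of the $j$th equation equal $s_1^2/s_{j+1}^2$. This interior critical point is the maximum. Therefore
\[
\exp W_{R_K}'(h)=\xi_1\cdots\xi_{K-1}=\ee^{(K-1)h/2}s_1/s_K,
\]
which gives the second equation. \qed
\end{pf}

\subsection{Removing degeneracy}
The Hessian of $\Phi$ may be singular all along the maximizing arc. The next lemma approximates this arc by regular ones.

\begin{lem}\label{reg}
Suppose $W$ has a model of size $M$, and let $j_0\geqq1$. After shrinking $I$, it has a model of size $M$ with $s\leqq M$ and the following property. There are $g^*\in\R^s$ and an analytic map $v(h,\varepsilon)$ on $I\times(0,\varepsilon_0)$, with $(v(h,\varepsilon),h)\in\Omega$, such that:
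\begin{itemize}
\item[(i)] at $(v(h,\varepsilon),h)$ we have $\nabla_v\Phi=\varepsilon g^*$, and the Hessian of $\Phi$ in $v$ is nonsingular;
\item[(ii)] $\partial_h^jv(h,\varepsilon)\to v^{(j)}(h)$ as $\varepsilon\to0$, for each $h\in I$ and $0\leqq j\leqq j_0$.
\end{itemize}
\end{lem}

\begin{pf}
Among all models of size $M$ on subintervals, choose one with $s$ least. There is nothing to prove if $s=0$. After shrinking, we may assume that $\Omega=V\times I$ for an open ball $V$, and that the inequalities in the definition of a model hold on $\overline V\times I$.

No analytic arc of maximizers in $V$ lies in an affine hyperplane of $(v,h)$-space that can be solved for some $v_j$. Otherwise we could eliminate $v_j$ and lower $s$.

Suppose the set of maximizers in $V$ were infinite for infinitely many $h$. By (O), for some $j$ the projection of $\{\Phi=W\}$ to the $(v_j,h)$-plane would contain a rectangle. Selection would then give an analytic arc of maximizers with $v_j$ constant, which is impossible. So after shrinking $I$, the maximizers form finitely many disjoint continuous arcs. Shrinking $V$ and $I$ again, we may assume that $v(h)$ is the only maximizer in $\overline V$.

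If $s>M$, then after a linear change of $v$ no $\Lambda_i$ depends on $v_1$. So $\Phi$ is a polynomial of degree at most two in $v_1$. The coefficient of $v_1^2$ is constant, and it is negative because the maximizer is unique. The arc then lies in the hyperplane $\partial G/\partial v_1=0$, which can be solved for $v_1$. This contradiction shows that $s\leqq M$.

By the theorems of Sard and Fubini, there is a $g^*$ such that $\varepsilon g^*$ is a regular value of $v\mapsto\nabla_v\Phi(v,h)$ for almost all $(h,\varepsilon)$. Select definably a maximizer $v(h,\varepsilon)$ of $\Phi-\varepsilon g^*\cdot v$ on $\overline V$. By uniqueness it tends to $v(h)$, so for each $h$ it is interior when $\varepsilon$ is small. Cell decomposition now gives a rectangle $I\times(0,\varepsilon_0)$ on which it is analytic and (i) holds.

It remains to prove (ii). Let $u(h,\varepsilon)$ be real, definable and analytic on such a rectangle, and suppose it converges pointwise to an analytic $u(h)$. The limit $u_1(h)$ of $\partial_hu(h,\varepsilon)$ exists in $[-\infty,\infty]$ and is definable. Suppose $u_1\ne u'$ at infinitely many points. Changing signs if necessary, we have $u_1>c>u'$ on some interval, for a constant $c$. By cell decomposition, $\partial_hu(h,\varepsilon)>c$ on a rectangle $[h_1,h_2]\times(0,\varepsilon_1)$ over that interval. Integrating and letting $\varepsilon\to0$ gives $u(h_2)-u(h_1)\geqq c(h_2-h_1)$, a contradiction. So $u_1=u'$ after shrinking $I$. Apply this repeatedly to the coordinates of $v(h,\varepsilon)$ and their derivatives. \qed
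\end{pf}

\subsection{The algebraic obstruction}
\begin{prop}\label{key}
Suppose $W$ satisfies \eqref{angles} on an interval, with $\theta(h)$ as in Lemma~\ref{tri}, and has a model of size $M\geqq1$ there. Then $K\leqq(M+1)^{C_1M}$, where $C_1$ is an absolute constant.
\end{prop}

\begin{pf}
Use the model of Lemma~\ref{reg} with $j_0=2M+2$, and put $n=M+s+2\leqq j_0$. We construct a variety of small degree that projects onto a curve of degree $K$.

\emph{Step 1: coordinates.}
Let $\mathcal R$ be the real $n$-manifold with independent coordinates
\[
\theta,\quad \varphi,\quad X_1,\dots,X_M,\quad v_1,\dots,v_s,
\]
where $X_i<0$ and $\theta$, $\varphi$, $\chi=\pi-\theta-\varphi$ are positive. Define $h$ and $L$ on $\mathcal R$ by
\[
\ee^{-h/2}=\frac{\sin\varphi}{\sin\chi},\qquad \ee^L=\frac{\sin\theta}{\sin\chi}.
\]
The sides of a triangle determine its angles, so $(h,L)$ may replace $(\theta,\varphi)$ as coordinates. Explicitly,
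\begin{equation}\label{dang}
\begin{aligned}
\dd\theta&=(\cot\varphi+\cot\chi)\,\dd L+\tfrac12\cot\chi\,\dd h,\\
\dd\varphi&=-\cot\chi\,\dd L-\tfrac12(\cot\theta+\cot\chi)\,\dd h.
\end{aligned}
\end{equation}
Embed $\mathcal R$ in $\mathbb C^n$ by
\[
z=(y,w,x_1,\dots,x_M,\ee^{v_1},\dots,\ee^{v_s}),\qquad y=\ee^{2\ii\theta},\quad w=\ee^{2\ii\varphi},\quad x_i=\ee^{X_i}.
\]
Every nonempty open subset of $\mathcal R$ is Zariski dense in $\mathbb C^n$. The three cotangents are rational in $y$ and $w$, and so are
\[
\ee^{-h}=\frac{y(w-1)^2}{(yw-1)^2},\qquad \ee^{2L}=\frac{w(y-1)^2}{(yw-1)^2}.
\]
The derivative of $c_i\RE\Li(\gamma_i\ee^{X_i})$ with respect to $X_i$ is
\[
\lambda_i=-\tfrac12c_i\log p_i,\qquad p_i=1-2x_i\RE\gamma_i+x_i^2.
\]
Write $v_0=h$, $\partial_j=\partial/\partial v_j$ and $\Lambda_{ij}=\partial_j\Lambda_i$. Define functions on $\mathcal R$ by
\begin{gather*}
r_i=X_i-\Lambda_i(v,h),\qquad g_0=\partial_0G+\sum_i\Lambda_{i0}\lambda_i-L,\\
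g_j=\partial_jG+\sum_i\Lambda_{ij}\lambda_i\quad(1\leqq j\leqq s).
\end{gather*}
Let $\omega=(\dd g_0,\dots,\dd g_s,\dd r_1,\dots,\dd r_M)$, a vector of $n-1$ forms.

Let $U\subset\mathbb C^n$ be the set where the coordinates of $z$, the $p_i$, and $y-1$, $w-1$, $yw-1$ are all nonzero. The crucial observation is the following.
\begin{itemize}
\item[$(*)$] Each entry of $\omega$ is a linear combination, with \emph{real} constant coefficients, of forms $\dd\log R$, where $R$ is a rational function with no zero or pole on $U$.
\end{itemize}

\emph{Step 2: a vector field.}
For $0\leqq j,l\leqq s$, put
\[
H_{jl}=\partial_j\partial_lG+\sum_i\Lambda_{ij}\Lambda_{il}\,\frac{\dd\lambda_i}{\dd X_i}.
\]
Where $\det(H_{jl})_{1\leqq j,l\leqq s}\ne0$, the functions $h,g_0,\dots,g_s,r_1,\dots,r_M$ are local coordinates. By Lemma~\ref{reg}(i), this set is nonempty. Let $D$ be $\partial/\partial h$ in these coordinates. It is determined by $Dv_0=1$ and
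\begin{equation}\label{D}
\sum_{l=0}^sH_{jl}Dv_l=0\ \ (j\geqq1),\qquad DX_i=\sum_{l=0}^s\Lambda_{il}Dv_l,\qquad DL=\sum_{l=0}^sH_{0l}Dv_l.
\end{equation}
Direct differentiation gives
\begin{multline*}
\dd\Bigl(G+\sum_ic_i\RE\Li(\gamma_ix_i)-\sum_{j\geqq1}g_jv_j\Bigr)\\
=(L+g_0)\,\dd h-\sum_{j\geqq1}v_j\,\dd g_j+\sum_i\lambda_i\,\dd r_i.
\end{multline*}
Equating mixed partial derivatives, we find
\[
\dd L=(DL)\,\dd h-\dd g_0-\sum_{j\geqq1}(Dv_j)\,\dd g_j+\sum_i(D\lambda_i)\,\dd r_i.
\]
Put $\psi=\varphi-K\theta$. By \eqref{dang}, $\dd\psi=(D\psi)\,\dd h+f\cdot\omega$, where
\begin{equation}\label{f}
f=\bigl(K\cot\varphi+(K+1)\cot\chi\bigr)\,(1,Dv_1,\dots,Dv_s,-D\lambda_1,\dots,-D\lambda_M).
\end{equation}
Since $D$ commutes with the other coordinate derivatives,
\begin{equation}\label{forms}
\dd(D^j\psi)=(D^{j+1}\psi)\,\dd h+(D^jf)\cdot\omega\qquad(j\geqq0).
\end{equation}

\emph{Step 3: a variety of small degree.}
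The $H_{jl}$ are rational functions with the common denominator $\prod p_i$, of degree $2M$. Solve \eqref{D} by Cramer's rule and use \eqref{dang}. We see that the entries of $Dz$ and $f$, and also $D\psi$, are rational functions of $z$. They have a common denominator $\Delta$, and $\Delta$ and the numerators have degree $O(M^2)$. The integer $K$ and the data of the model affect only the coefficients. We may take $\Delta$ to be nonzero at all points of $U$ where the determinant in Step~2 is nonzero.

Each further application of $D$ multiplies the denominator by $\Delta^2$ and raises the degree of the numerator by $O(M^2)$. Hence the map
\[
\Xi(z)=(z;\ D\psi,\dots,D^n\psi;\ f,Df,\dots,D^{n-1}f)
\]
has a common denominator and numerators of degree $O(M^3)$. Let $\mathcal G$ be the Zariski closure of its image. By (B), and because $n\leqq2M+2$,
\begin{equation}\label{deg}
\deg\mathcal G\leqq(M+1)^{C_1M}.
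\end{equation}

Denote the coordinates of the target by $(z;\sigma_1,\dots,\sigma_n;\tau_0,\dots,\tau_{n-1})$, where each $\tau_j$ is a vector of length $n-1$. By \eqref{forms}, on the smooth part of $\mathcal G$ over $U$ we have
\begin{equation}\label{G}
\dd\psi=\sigma_1\,\dd h+\tau_0\cdot\omega,\qquad
\dd\sigma_j=\sigma_{j+1}\,\dd h+\tau_j\cdot\omega\quad(1\leqq j<n).
\end{equation}
All the forms here are regular on the ambient space over $U$.

The identities \eqref{G} therefore hold on the smooth part of \emph{every} irreducible subvariety $Z$ of $\mathcal G$ over $U$. Indeed, they hold everywhere on a resolution of singularities of $\mathcal G$ over $U$. Some subvariety of the resolution maps onto $Z$, and this map is generically a submersion.

\emph{Step 4: a real arc on $\mathcal G$.}
Let $z(h,\varepsilon)\in\mathcal R$ be the point with first coordinates $(h,L)$ given by
\[
v=v(h,\varepsilon),\qquad X_i=\Lambda_i(v,h),\qquad L=\partial_h\Phi(v,h).
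\]
As $\varepsilon\to0$, $L$ tends to $\partial_h\Phi(v(h),h)=W'(h)$. By \eqref{angles}, this limit corresponds to the triangle with angles $\theta(h)$ and $\varphi=K\theta(h)$. So $z(h,\varepsilon)$ is defined near any given $h$ once $\varepsilon$ is small.

Along the arc $h\mapsto z(h,\varepsilon)$ we have $r_i=0$, $g_0=0$ and $(g_1,\dots,g_s)=\varepsilon g^*$. Hence $D$ acts as $\dd/\dd h$ along it. By \eqref{f}, $\Xi(z(h,\varepsilon))$ is then a fixed continuous expression in $h$ and the derivatives of $v(\cdot,\varepsilon)$ of orders at most $n$.

Let $\varepsilon\to0$ and use Lemma~\ref{reg}(ii). As $\psi$ vanishes identically on the limiting arc, we obtain an analytic arc
\[
\Gamma(h)=\bigl(z(h);\ 0,\dots,0;\ f(h),f'(h),\dots,f^{(n-1)}(h)\bigr)\in\mathcal G.
\]
Here $z(h)\in U$. The function $f(h)$ is obtained from \eqref{f} by substituting the limiting arc and $\dd/\dd h$ for $D$. In particular, $f(h)$ is \emph{real}.

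\emph{Step 5: a linear section.}
Let $\mathcal E\subset\mathbb C^{n-1}$ be the span of all the vectors $f'(h)$, and let $\rho=\dim\mathcal E\leqq n-1$. Fix $h_0\in I$ and put $f_0=f(h_0)$. Then $f(h)-f_0$ and all derivatives of $f$ lie in $\mathcal E$. By the Wronskian criterion for analytic functions, $f'(h),\dots,f^{(\rho)}(h)$ form a basis of $\mathcal E$ for some $h$.

Intersect $\mathcal G$ with the affine subspace
\[
\sigma_1=\dots=\sigma_n=0,\qquad \tau_0-f_0\in\mathcal E,\qquad \tau_1,\dots,\tau_\rho\in\mathcal E.
\]
The intersection contains $\Gamma$. Since $\Gamma$ is analytic on an interval, it lies in a single irreducible component $Z$. By (B), $\deg Z\leqq\deg\mathcal G$.

On $Z$, the identities \eqref{G} give $\tau_j\cdot\omega=0$ for $1\leqq j\leqq\rho$. These $\tau_j$ form a basis of $\mathcal E$ on a dense open subset of $Z$, because they do so at a point of $\Gamma$. Hence $\eta\cdot\omega=0$ on $Z$ for every $\eta\in\mathcal E$. The first identity in \eqref{G} becomes $\dd\psi=f_0\cdot\omega$, that is,
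\[
\dd\log(w/y^K)=2\ii\,f_0\cdot\omega\qquad\text{on }Z.
\]

Take residues along any prime divisor of a smooth projective model of $Z$. The residue on the left is an integer, the order of $w/y^K$. The residue on the right is purely imaginary, by $(*)$ and the reality of $f_0$. So both vanish. Thus $w/y^K$ has no zeros or poles and is constant on $Z$. Its value on $\Gamma$ is $1$.

Since $y$ is not constant on $\Gamma$, the projection of $Z$ to the $(y,w)$-plane is dense in the curve $w=y^K$, which has degree $K$. By (B), $K\leqq\deg Z\leqq\deg\mathcal G$, and \eqref{deg} completes the proof. \qed
\end{pf}

\subsection{Completion of the proofs}
\begin{pf*}{Proof of the lower bound in Theorem~\ref{B}.}
Let $F^{(d,e,k)}$ be a positive series of length $N$. By \eqref{FR},
\[
R_K(a,q)=\frac{(a^eq^{e/d};q^{e/d})_\infty}{(aq;q)_\infty}\,F^{(d,e,k)}(a,q^{1/d})
\]
is a positive series of length at most $N+2$. Apply Lemma~\ref{model}, and absorb $-Kh^2/4$ into $G$. The function $W$ of Lemma~\ref{tri} then has a model of size $2N+4$ on a subinterval of $(0,2\log(1+1/K))$, after adding terms with $c_i=0$ if necessary. Proposition~\ref{key} gives $K\leqq(N+2)^{C(N+2)}$. \qed
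\end{pf*}

\begin{pf*}{Proof of Corollary~\ref{C}.}
By \eqref{def},
\[
\beta_d^{(d,e,k)}=\frac1{(q^e,a^eq^e;q^e)_d}-\frac{(aq^d)^{k-d}(1-aq^{2d})}{(1-q^d)(a^eq^e;q^e)_{2d}}.
\]
If $k<d$, this is negative for small $a$. A positive formula therefore requires $d\leqq k$. Also $k\leqq K$ and $e\leqq K$, and Theorem~\ref{B} bounds $K$ in terms of $N$. The second assertion follows from Theorems~\ref{A} and~\ref{B}. \qed
\end{pf*}

\begin{rem}
The lower bound uses only that the positive series has the same growth rate as $F^{(d,e,k)}$ on some subinterval of $(0,2\log(1+1/K))$. So suppose that signs are inserted in \eqref{ms} to give a formula for $F^{(d,e,k)}$ that is shorter than the bound allows. Then, for a dense set of $h$ in this interval, the sum of the absolute values of its terms exceeds $F^{(d,e,k)}$ by a factor exponentially large in $1/t$.
\end{rem}

\section{Conclusion}\label{conc}
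Every case of the SMPBP has a multisum form, and every $F^{(d,e,k)}$ has a positive one of logarithmic length once two infinite products are allowed. On the other hand, a list of positive formulas of bounded length for the SMPBP must be finite, whatever transformations are used to produce it.

I expect that $N(d,e,k)$ has exact order $\log K$, but I have not proved this. The factor $\log\log K$ is lost in \eqref{deg}, where a bound $C^M$ would remove it. Theorem~\ref{B} also counts $q$-factorials rather than summations, so it does not exclude positive double sums with a growing number of factors. Finally, the parameter $a$ is essential to the theorem, since at $a=1$ the product \eqref{prod} is itself a positive series of length four.

\end{document}
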